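\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\tor}{\mathfrak t}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\RG}{\mathrm R\Gamma}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}

\title{Dark zones and deformations of Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper studies the deformations of regular semisimple Hessenberg varieties in the flag manifold of $\C^n$. For every connected variety $X$ of this kind we compute all the groups $H^k(X,T_X)$. They vanish for $k\ge3$. For $k=1,2$ they are direct sums of pieces labeled by the dark zones of the Hessenberg set, and we give the dimension of each piece in closed form (Theorem~\ref{main}). It follows that $X$ is infinitesimally rigid only if it is the flag manifold or the permutohedral variety. It also follows that $X$ may have $(n-1)(n-3)/2$ moduli, although the matrix that defines it has only $n-2$ essential parameters. Finally, we show that the deformations of $X$ can be obstructed (Theorem~\ref{obstructed}).

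\medskip
The basic geometry of Hessenberg varieties is due to De~Mari, Procesi and Shayman \cite{DPS}. The flag manifold itself is rigid by a theorem of Bott \cite{Bo}. That its Hessenberg subvarieties can have moduli was discovered by Brosnan, Escobar, Hong, Lee, Lee, Mellit and Sommers \cite{B+}, who treated codimension one in all Lie types. In $\C^n$, $n\ge4$, they prove that $H^1(X,T_X)$ has dimension $n-2$, that it is exhausted by moving the matrix, and that the higher groups vanish. They offer this as a first step toward the automorphisms and deformations of all regular semisimple Hessenberg varieties. In type $A$, the identity component of the automorphism group was then determined by Jang, Kuroki, Masuda, Sato and Zeng \cite{J+} and by Masuda, Sato and Zeng \cite{MSZ}; we recover the corresponding statement on $H^0$. As far as we know, $H^1$ and $H^2$ had not been computed for a general Hessenberg function. We do not treat the other Lie types, and when $H^2\ne0$ we do not determine the equations of the Kuranishi space.

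\medskip
The notion of dark zone comes from Ottazzi's thesis \cite{O} on multicontact vector fields. There the Hessenberg set is covered by the shadows of its maximal roots, and overlapping shadows are grouped into \emph{dark zones}. The multicontact equations split along the dark zones. Inside a zone they form a hierarchy, whose solutions are polynomials tied by conditions on the overlaps. We prove a similar splitting for the higher cohomology of the tangent sheaf. Here the zones still feel each other, but only through the number of vertices that lie on either side. This residual interaction produces both the extra moduli and the obstructions.

Section~\ref{prel} contains the tools. The Koszul resolution is used as in \cite{AFZ,B+}, and localization as in \cite{Te,Wu}. In Section~\ref{poly} we identify the invariant sections of certain tautological bundles with functionals on polynomials in three variables. In Section~\ref{def} we resolve $T_X$ by these bundles, a method familiar for quiver moduli \cite{BBFPR}, split the resolution along the dark zones and compute. Section~\ref{counter} gives the obstructed examples.

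\section{Preliminaries}\label{prel}

We fix the notation and prove three lemmas, which allow us to change the Hessenberg function or to lower $n$ while keeping track of cohomology.

\subsection{Hessenberg varieties}
Let $V=\C^n$, $n\ge2$, and let $s$ be a diagonal matrix with distinct eigenvalues $\lambda_1,\dots,\lambda_n$. Let $T$ be the diagonal torus, $\tor$ its Lie algebra and $\tor_0=\tor/\C$. For a nondecreasing function $h$ with $i\le h(i)\le n$, put
\[
X=\{V_1\subset\dots\subset V_n=V:\ \dim V_i=i,\ sV_i\subset V_{h(i)}\}.
\]
We also write $V_i$ for the tautological bundles, and we set
\[
\LL_i=V_i/V_{i-1},\qquad \E(a,b)=\Hom(V_a,V/V_b).
\]
Let $H\subset\End(V)$ be the bundle of maps that send each $V_i$ into $V_{h(i)}$. The section of $\End(V)/H$ defined by $s$ is transversal to zero, and its zero locus is $X$. The variety $X$ is connected if and only if $h(i)>i$ for all $i<n$ \cite{DPS}. Otherwise its components are products of smaller connected ones. Unless we say otherwise $X$ is connected, and we put $h(0)=1$.

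The Hessenberg set $\mathcal R=\{(i,j):i<j\le h(i)\}$ is the set of edges of a graph on $\{1,\dots,n\}$. For $i<j$ the distance $d(i,j)$ is the least $k$ with $h^k(i)\ge j$. A \emph{cut} is a vertex $1<c<n$ with $h(c-1)=c$. The cuts divide $[1,n]$ into intervals $Z=[p,q]$ that share only their endpoints. The roots $(i,j)\in\mathcal R$ with $p\le i<j\le q$ form a dark zone in the sense of \cite{O}, and we call $Z$ itself a \emph{zone}. Thus $h(p-1)=p$, $h(q-1)=q$, and $h(i)\ge i+2$ for $p\le i\le q-2$. We write
\[
\ell=q-p,\qquad A=p-1,\qquad B=n-q .
\]
Passing to the dual flag $V_{n-i}^\perp$ reverses the graph and turns $\E(a,b)$ into $\E(n-b,n-a)$. Hence every statement has a \emph{mirror image}. Finally, $\Psi(X,\E)$ denotes the complex $\RG(X,\E)^T$.

\subsection{Two applications of Bott's theorem}
Give $\LL_i^*$ the weight $\epsilon_i$, and let $\rho=(n-1,\dots,1,0)$. By Bott's theorem, the line bundle of weight $\nu$ on the flag manifold is acyclic if $\nu+\rho$ has two equal entries. Otherwise its cohomology is the irreducible module whose highest weight $\mu$ is such that $\mu+\rho$ is a permutation of $\nu+\rho$.

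The terms of the Koszul resolution of $\mathcal O_X$ are filtered by line bundles of weights $-\Sigma S=-\sum_{(i,j)\in S}(\epsilon_i-\epsilon_j)$, where $S$ is a set of pairs $i<j$ outside $\mathcal R$. The vector $\rho-\Sigma S$ is the score vector of the tournament in which $i$ beats $j>i$ unless $(i,j)\in S$. Hence every permutation of it is dominated by $\rho$. If its entries are distinct, the tournament is transitive. Since each $i$ beats $i+1$, this forces $S=\emptyset$.

\begin{lemma}\label{bott}
{\rm(i)} We have $\RG(X,\mathcal O)=\C$, $\RG(X,\LL_i^*)=0$ for $i\ge2$, and $\RG(X,V/V_b)=V$ for $b<n$.

{\rm(ii)} For $1\le a\le b<n$, the map $\End(V)\to\RG(X,\E(a,b))$ is an isomorphism on every nonzero weight space of $T$.
\end{lemma}

\begin{proof}
Let $\nu$ be a permutation of $\omega\in\{0,\epsilon_1,-\epsilon_n,\epsilon_1-\epsilon_n\}$, and suppose that $\nu-\Sigma S$ has cohomology of highest weight $\mu$. By the preceding remarks $\mu\le\omega$, with equality only if $S=\emptyset$ and $\nu=\omega$. For the first three values of $\omega$ there is no dominant $\mu<\omega$, and (i) follows. For the last, the only one is $\mu=0$. The kernel of $\End(V)\to\E(a,b)$ is filtered by line bundles whose weights are zero or roots other than $\epsilon_1-\epsilon_n$. So $T$ acts trivially on its cohomology, which gives (ii).
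\end{proof}

\begin{lemma}\label{cut}
Let $c$ be a cut. The equivariant cohomology of a bundle built from the $V_i$ with $i\ge c-1$ does not change if $h$ is modified on $[1,c-2]$, provided that $X$ stays connected.
\end{lemma}

\begin{proof}
Let $\hat X$ correspond to the function equal to $c$ on $[1,c-1]$ and to $h$ elsewhere. It is fibered by the flag manifolds of $V_{c-1}$. The Koszul resolution of $X$ in $\hat X$ involves sets $S$ of pairs in $[1,c]$, hence tournaments on $[1,c]$. A term is acyclic along the fibers unless the first $c-1$ scores are distinct. These scores lie in $[1,c-1]$, because $i$ beats $i+1$. If they are distinct, then $c$ has score $0$, and so $S=\emptyset$. Thus $X$ and $\hat X$ give the same cohomology.
\end{proof}

\subsection{Deleting a vertex}
Write $V=\C e\oplus V'$, where $e$ is a vector of the standard basis and $V'$ is spanned by the others. Let $\C^*$ act with weight $-1$ on $e$ and trivially on $V'$. The fixed locus in $X$ is the disjoint union of the sets
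\[
F_t=\{V_{t-1}\subset V',\ e\in V_t\},\qquad 1\le t\le n .
\]
Each $F_t$ is the Hessenberg variety in $V'$, possibly disconnected, of the graph with the vertex $t$ deleted. We mark its tautological bundles with a prime.

\begin{lemma}\label{delete}
Let $\E$ be a bounded complex of $T$-equivariant bundles on $X$ whose $\C^*$-weights on each $F_t$ are at most $1$. Let $\E_{t,k}$ be the part of weight $k$ of $\E|_{F_t}$. Then $\Psi(X,\E)$ is an iterated extension of
\[
\Psi(F_1,\E_{1,0}),\qquad \Psi\bigl(F_1,\Hom(V'_{h(1)-1},\E_{1,1})\bigr),
\]
and of the complexes $\Psi\bigl(F_t,\Hom(\LL'_{t-1},\E_{t,1})\bigr)[-1]$, where $t-1$ is either $1$ or a cut. On $F_t$, invariants are taken under the torus of $V'$.
\end{lemma}

\begin{proof}
Let $N_t^\pm$ be the parts of weight $\pm1$ of the normal bundle of $F_t$. Take local cohomology along the attracting sets of the $F_t$. This expresses $\RG(X,\E)^{\C^*}$ as an iterated extension of the complexes
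\[
\RG\bigl(F_t,\ \E\otimes\Sym^i(N_t^+)^*\otimes\Sym^jN_t^-\otimes\det N_t^-\bigr)^{\C^*}[-\operatorname{rk}N_t^-],
\]
compatibly with $T$; see \cite[\S2]{Te} or \cite{Wu}. Invariants occur only if $i+j+\operatorname{rk}N_t^-\le1$. The rank of $N_t^-$ is the number of neighbors of $t$ on its left. It is $0$ only for $t=1$, and it is $1$ exactly when $t-1$ is $1$ or a cut.

Let $\lambda$ be the eigenvalue of $e$. Linearizing the equations of $X$ gives
\[
N_1^+=(s-\lambda)^{-1}V'_{h(1)-1}\cong V'_{h(1)-1}
\]
and, in the rank one case, $N_t^-=(V'_{t-1}/(s-\lambda)V'_{t-2})^*$, up to the character of $e$. Taking determinants shows that the latter is $(\LL'_{t-1})^*$.
\end{proof}

\section{Polynomial bases for the bundles $\E(a,b)$}\label{poly}

In this section we compute the cohomology of $\E(a,b)$ for the pairs attached to one zone, together with the natural maps among these bundles.

Fix a zone $Z=[p,q]$. A pair $(a,b)$ is \emph{admissible} if $p-1\le a\le b\le q$, $a\ge1$ and $b<n$. Let $\Lambda(a,b)$ be the subspace of $\C^3$, with coordinates $u,z,w$, defined by
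\[
u=z\ \text{ if }a>p,\qquad w=z\ \text{ if }b<q-1 .
\]
Put $d_u=a-1$ if $a\le p$, and $d_u=0$ otherwise. Put $d_w=n-b-1$ if $b\ge q-1$, and $d_w=0$ otherwise. Put
\[
d_z=n-1-d(a,b+1)-d_u-d_w .
\]
Denote by $W_k$ the polynomials of degree at most $k$, with $W_k=0$ for $k<0$. We define
\[
G(a,b)=W_{d_u}(u)\otimes W_{d_z}(z)\otimes W_{d_w}(w),
\]
viewed as a space of functions on $\Lambda(a,b)$. If $a=0$ or $b=n$ we set $G(a,b)=0$.

For $a\le q-1$ and $b\ge p$, the dimension of $G(a,b)$ is
\begin{equation}\label{gamma}
\gamma(a,b)=\alpha\beta\,\bigl(N+A\,[a>p]+B\,[b<q-1]\bigr).
\end{equation}
Here $\alpha=d_u+1$, $\beta=d_w+1$, a bracket is $1$ if its condition holds and $0$ otherwise, and
\[
N=\ell+1-d\bigl(\max(a,p),\min(b+1,q)\bigr).
\]

\begin{theorem}\label{model}
Let $(a,b)$ be admissible.
\begin{itemize}
\item[(i)] $H^k(X,\E(a,b))=0$ for $k>0$.
\item[(ii)] There is a $T$-invariant map $g_{a,b}:V_a\otimes V_b^\perp\to G(a,b)\otimes\mathcal O_X$ that identifies $H^0(X,\E(a,b))^T$ with $G(a,b)^*$.
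\item[(iii)] Let $a\le a'\le b'\le b$, $v\in V_a$ and $\eta\in V_b^\perp$. On $\Lambda(a',b')$ we have
\begin{align*}
g_{a',b'}(v,\eta)&=g_{a,b}(v,\eta),\\
g_{a',b'}(sv,\eta)&=u\,g_{a,b}(v,\eta)\quad\text{if }h(a)\le a',\\
g_{a',b'}(v,\eta s)&=w\,g_{a,b}(v,\eta)\quad\text{if }h(b')\le b .
\end{align*}
\end{itemize}
\end{theorem}

The proof needs two lemmas, in which we count dimensions by deleting vertices.

\begin{lemma}\label{acyclic}
If $1\le b\le i-2$ and $h(i-2)\ge i$, then $\Psi(X,\Hom(\LL_i,V/V_b))=0$.
\end{lemma}

\begin{proof}
Weight $1$ occurs only on $F_i$, and $i-1$ is neither $1$ nor a cut. By Lemma~\ref{delete} we may delete the first vertex, which lowers both $i$ and $b$ by one. When $b$ reaches $0$, Lemma~\ref{bott}(i) applies.
\end{proof}

\begin{lemma}\label{count}
If $(a,b)$ is admissible, then $\Psi(X,\E(a,b))$ is concentrated in degree $0$, and its dimension is $\dim G(a,b)$.
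\end{lemma}

\begin{proof}
Call $(a,b)$ \emph{reduced} if $p\le a\le b\le q-1$, where $a=p$ only if $p=1$, and $b=q-1$ only if $q=n$. For reduced pairs the asserted dimension is $n-d(a,b+1)$. We treat them first, by induction on $n$.

Let $a\ge2$, so that $a>p$. By the mirror image of Lemma~\ref{cut}, we may assume that the graph is complete on $[q,n]$. The coordinate function $e^*$ defines a complex
\[
\mathcal K=[\,e^*\otimes V/V_b\longrightarrow\E(a,b)\,]
\]
in degrees $-1,0$, and $\Psi(X,e^*\otimes V/V_b)=\C$ by Lemma~\ref{bott}. We apply Lemma~\ref{delete} to $\mathcal K$. For $t\le a$, the restriction $\mathcal K|_{F_t}$ is quasi-isomorphic to $\E'(a-1,b-1)$, which has weight $0$. The only $t>a$ that can contribute is $t=q+1$, when $q<n$. In that case $b\le q-2$, and the contribution is
\[
\Psi\bigl(F_{q+1},\Hom(\LL'_q,V'/V'_b)\bigr),
\]
which vanishes by Lemma~\ref{acyclic}. So $\Psi(X,\E(a,b))$ is an extension of $\Psi(F_1,\E'(a-1,b-1))$ by $\C$. The new pair is reduced and the distance is unchanged, so the induction applies. If $b\le n-2$ we use the mirror image of this argument.

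There remains the pair $(1,n-1)$. If $h(1)=n$, then $X$ is the flag manifold, and Bott's theorem gives dimension $n-1$. Otherwise, as weight $1$ occurs only on $F_1$, Lemma~\ref{delete} gives
\[
\Psi(X,\E(1,n-1))=\Psi\bigl(F_1,\E'(h(1)-1,n-2)\bigr).
\]
The new pair is reduced, and both $n$ and the distance have dropped by one. This settles the reduced pairs.

Now let $a\le q-1$ and $b\ge p$, and suppose that $a\le p$ and $p>1$. By Lemma~\ref{cut} we may assume that $h(i)=i+1$ for $i<p$. Filter $\E(a,b)$ by the bundles $\Hom(\LL_i,V/V_b)$, $i\le a$. We claim that
\[
\Psi(X,\Hom(\LL_i,V/V_b))=\Psi\bigl(F_1,\Hom(\LL'_{\max(i-1,1)},V'/V'_{b-1})\bigr).
\]
For $i=1$ this is Lemma~\ref{delete}. For $i\ge2$ that lemma gives one further term, namely $\Hom(\LL'_{i-1},V'/V'_{b-1})$ on $F_i$. On each component of $F_i$, the space $V'_{i-1}$ is a fixed coordinate subspace. The subgroup of $T$ that rescales it fixes the component pointwise and has nonzero weight on this bundle. So the term has no invariants, and the claim holds.

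Applying the claim $p-1$ times, we see that $\Psi(X,\E(a,b))$ is an iterated extension of $a$ copies of the complex attached to the pair $(p,b)$ in the graph $[p,n]$. If $b\ge q-1$, we remove the vertices to the right of $q$ in the same way and gain a factor $n-b$. The resulting pair is reduced, and we obtain \eqref{gamma}.

Finally, the pairs $(a,a)$ with $a=p-1$ or $a=q$ are covered by the adjacent zones. The dimension found there is $a(n-a)=\dim G(a,a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Part (i) follows from Lemmas~\ref{bott}(ii) and~\ref{count}.

At a point of $X$ choose a basis $f_1,\dots,f_n$ adapted to the flag, and let $y$ be the matrix of $s$. For $v\in V_a$ and $\eta\in V_b^\perp$, form the bordered matrix
\[
M(z)=\begin{pmatrix}v&z-y\\0&\eta\end{pmatrix},\qquad
\det M(z)=\pm\det(z-s)\cdot\eta(z-s)^{-1}v .
\]
Since $\eta s^kv=0$ for $k<d(a,b+1)$, the determinant has degree at most $n-1-d(a,b+1)$.

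If $a\le p$, the first $p$ columns of $M$ are supported in the first $p$ rows. If $b\ge q-1$, the same holds with $q$ in place of $p$. Thus $M$ is block triangular. It has a first block of size $p$ when $a\le p$, a last block of size $n+1-q$ when $b\ge q-1$, and a middle block. The determinants $P_v$ and $Q_\eta$ of the first and last blocks have degrees at most $d_u$ and $d_w$. We define $g_{a,b}(v,\eta)$ as the product of $P_v(u)$, the middle determinant at $z$, and $Q_\eta(w)$, omitting the blocks that are absent. A change of adapted basis multiplies the factors by constants whose product is $1$. Hence $g_{a,b}$ is well defined and $T$-invariant.

To find its values, choose a shortest increasing path from $a$ to $b+1$. Prolong it by $1,2,\dots,a$ if $a\le p$, and by $b+1,\dots,n$ if $b\ge q-1$. The resulting path $\pi$ misses exactly $d_z$ vertices. Let $y$ be lower triangular, with the $\lambda_k$ in any order on the diagonal, entries $1$ along the edges of $\pi$, and zeros elsewhere. It is conjugate to $s$, so it defines a point of $X$. At this point
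\[
g_{a,b}(f_i,f_j^*)=\pm\prod_{k<i}(u-y_{kk})\prod_{k\notin\pi}(z-y_{kk})\prod_{k>j}(w-y_{kk})
\]
for $i\le a$ and $j>b$. If $a>p$ we use only $i=a$ and omit the first product. If $b<q-1$ we use only $j=b+1$ and omit the last.

In particular $P_v$ and $Q_\eta$ generically have degrees exactly $d_u$ and $d_w$. So the middle factor always has degree at most $d_z$, and $g_{a,b}$ takes values in $G(a,b)$. As the order of the $\lambda_k$ varies, the middle products span $W_{d_z}$ by Lagrange interpolation. Hence the values of $g_{a,b}$ span $G(a,b)$, and $G(a,b)^*$ injects into $H^0(X,\E(a,b))^T$. Lemma~\ref{count} now gives (ii).

The first formula in (iii) holds by construction. For the second, suppose first that $a'\le p$. Then $v\in V_{p-1}$, so $(u-s)v$ is a combination of the other columns of the first block, and $P_{sv}=uP_v$. If $a'>p$, observe that replacing $v$ by $sv$ multiplies $\det M(z)$ by $z$, because $\eta v=0$, and leaves $Q_\eta$ unchanged. The third formula is the mirror image of the second.
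\end{proof}

For $D\in\tor$, the number $\eta Dv$ is the sum of the residues of $\eta(z-s)^{-1}v$, weighted by the entries of $D$. The polynomials $\det M$ span $W_{n-1-d(a,b+1)}$. Counting dimensions, we conclude that
\begin{equation}\label{diag}
D=0\text{ in }H^0(X,\E(a,b))\iff D\in\operatorname{span}\{s^k:k<d(a,b+1)\}.
\end{equation}

\section{Deformations of Hessenberg varieties}\label{def}

This is the central section. We first write a finite complex that computes $H^k(X,T_X)$. We then split it along the dark zones and solve the resulting equations in one zone. Throughout, $X$ is not the flag manifold.

\subsection{The infinitesimal equations}
Let $i$ run over $1,\dots,n-1$, and put
\[
\A^0=\bigoplus_i\E(i,i),\qquad
\A^1=\bigoplus_i\E(i,i+1)\oplus\E(i,h(i)),
\]
\[
\A^2=\bigoplus_i\E(i,h(i+1)).
\]
The differentials $(\theta_i)\mapsto(\varphi_i,\psi_i)\mapsto(\xi_i)$ are
\begin{gather*}
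\varphi_i=\theta_{i+1}-\theta_i,\qquad \psi_i=\theta_{h(i)}s-s\theta_i,\\
\xi_i=\psi_{i+1}-\psi_i+s\varphi_i-\sum_{h(i)\le k<h(i+1)}\varphi_ks ,
\end{gather*}
where restrictions and projections are understood. Set $C^k=H^0(X,\A^k)^T$.

\begin{lemma}\label{complex}
The complex $\A^\bullet$ is a resolution of $T_X$, and $H^k(X,T_X)=H^k(C)$.
\end{lemma}

\begin{proof}
Consider the two difference maps
\[
\bigoplus\E(i,i)\to\bigoplus\E(i,i+1),\qquad
\bigoplus\E(i,h(i))\to\bigoplus\E(i,h(i+1)).
\]
In an adapted basis, each matrix entry gives the cochain complex of an interval. So both maps are onto. Their kernels are the tangent bundle of the flag manifold and $\End(V)/H$. The complex $\A^\bullet$ is the total complex of a map between these two complexes, which induces $\theta\mapsto[\theta,s]$ on the kernels. By transversality this map is onto, with kernel $T_X$.

Every nonzero summand of $\A^\bullet$ is admissible for some zone. By Theorem~\ref{model}(i), global sections therefore compute $H^k(X,T_X)$. By Lemma~\ref{bott}(ii), the nonzero weights that occur are the roots $\alpha$. In weight $\alpha$, each difference map is again the cochain complex of an interval, and the second interval is nonempty because $h(1)<n$. The induced map on their cohomology is $\pm\alpha(s)\neq0$. So only weight zero contributes.
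\end{proof}

By Theorem~\ref{model}, the dual of $C$ is a complex of spaces of polynomials. The transposes of $\theta\mapsto\theta s$ and of $\theta\mapsto s\theta$ are the multiplications by $u$ and by $w$, followed by restriction.

\subsection{Dark zones}
For a zone $Z=[p,q]$, let $C_Z$ be the quotient complex of $C$ with components
\[
\theta_{p-1},\dots,\theta_q;\qquad \varphi_i,\psi_i\ \ (p-1\le i\le q-1);\qquad \xi_{p-1},\dots,\xi_{q-2}.
\]
For an endpoint $c$ of a zone, let $C_c$ be the quotient with components $\theta_{c-1},\theta_c,\varphi_{c-1},\psi_{c-1}$. Components with index $0$ or $n$ are zero.

\begin{theorem}\label{reduction}
We have $H^0(X,T_X)=\tor_0$ and $H^k(X,T_X)=0$ for $k\ge3$. Moreover,
\[
H^k(X,T_X)=\bigoplus_ZH^k(C_Z),\qquad k=1,2 .
\]
\end{theorem}

\begin{proof}
We first show that the cohomology of $C_c$ is $\tor_0$, in degree $0$. By symmetry we may assume that $c<n$, and we use the zone that starts at $c$. The pairs $(c-1,c)$, $(c-1,c-1)$ and $(c,c)$ give the polynomials in $u,w$ of bidegree at most
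\[
(c-2,n-c-1),\qquad(c-2,n-c),\qquad(c-1,n-c-1).
\]
The transposed differential is $(F,F')\mapsto(-F-wF',\,F+uF')$. It is injective, and its cokernel has dimension $n-1$. The cocycles $\theta_i=D$, $D\in\tor$, give an injection of $\tor_0$ by \eqref{diag}, and the assertion follows.

Next we show that $H^0(C_Z)=\tor_0$. For $p\le i\le q-2$, the restriction $G(i,i+1)\to G(i+1,i+1)$ is onto, because $d(i,i+2)=1$. Also $G(q,q)$ is spanned by the restrictions of $G(q-1,q)$ and of $uG(q-1,q)$. Dually, a cocycle with $\theta_p=0$ has $\theta_{p+1}=\dots=\theta_q=0$. So $H^0(C_Z)$, which contains $\tor_0$, injects into $H^0(C_p)=\tor_0$.

Now take cohomology in the exact sequence
\begin{equation}\label{glue}
0\to C\to\bigoplus_ZC_Z\to\bigoplus_{\text{cuts }c}C_c\to0 .
\end{equation}
The map $\bigoplus_Z\tor_0\to\bigoplus_c\tor_0$ takes successive differences. It is onto with kernel $\tor_0$, and the theorem follows.
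\end{proof}

\subsection{The contribution of a dark zone}
Let $Z=[p,q]$ with $\ell\ge2$. Its \emph{corners} are the pairs $(i,h(i))$ with $p\le i\le q-2$ and $h(i)<h(i+1)$. List them in increasing order as $(i_1,j_1),\dots,(i_r,j_r)$. There is one corner between any two consecutive shadows. Two consecutive corners are \emph{separated} if $j_k\le i_{k+1}$, and $\sigma$ denotes the number of separated pairs. Put $m=0$ if $r=0$, and $m=\ell-1+\sigma$ otherwise. Put
\begin{align*}
e^-&=\begin{cases}\ell-1&\text{if }h(p+1)=q,\\
2&\text{if $r\ge2$, $i_1=p$ and the first two corners are separated,}\\
1&\text{otherwise,}\end{cases}\\
e^+&=\begin{cases}\ell-1&\text{if }h(p)\ge q-1,\\
2&\text{if $r\ge2$, $j_r=q-1$ and the last two corners are separated,}\\
1&\text{otherwise,}\end{cases}\\
e^0&=\begin{cases}\ell-1-d(p,q)&\text{if }h(p+1)\ge q-1,\\ 0&\text{otherwise.}\end{cases}
\end{align*}
Finally, let $A'=\max(A-1,0)$ if $h(p)\ge q-1$, and $A'=A$ otherwise. Let $B'=\max(B-1,0)$ if $h(p+1)=q$, and $B'=B$ otherwise.

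\begin{theorem}\label{main}
For $k=1,2$, the dimension of $H^k(X,T_X)$ is the sum, over all zones with $\ell\ge2$, of the numbers
\begin{align*}
h^1_Z&=m+e^-A+e^+B-e^0(AB-A'B'),\\
h^2_Z&=e^0A'B' .
\end{align*}
\end{theorem}

\begin{proof}
By Theorem~\ref{reduction} we must compute $h^k_Z=\dim H^k(C_Z)$.

\smallskip
{\bf The second cohomology.} The dual of $H^2(C_Z)$ consists of the families $F_i\in G(i,h(i+1))$, $p-1\le i\le q-2$, that satisfy
\begin{alignat}{2}
F_{k-1}&=F_k&\qquad&\text{on }\Lambda(k,h(k)),\label{one}\\
wF_k&=uF_{i(k)}&&\text{on }\Lambda(k,k+1),\label{two}
\end{alignat}
for $p-1\le k\le q-1$. Here $i(k)$ is the index $i$ with $h(i)\le k<h(i+1)$, and $F_i=0$ for indices out of range.

If $\ell=1$, then \eqref{one} gives $F_{p-1}=0$, so $h^2_Z=0$. Let $\ell\ge2$. For $k-1>p$ we have $\Lambda(k-1,h(k))=\Lambda(k,h(k))$. Starting from $F_{q-1}=0$, equation \eqref{one} therefore gives $F_k=0$ for all $k>p$. What remains of \eqref{one} is
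\[
F_p|_{u=z}=0,\qquad F_{p-1}=F_p|_{\Lambda(p,h(p))},\qquad F_{p-1}|_{w=z}=0 .
\]
If $h(p+1)<q-1$, then $w=z$ on the domain of $F_p$, and everything vanishes.

Otherwise $F_p$ is a polynomial in three variables divisible by $(u-z)(w-z)$. Its degree in $z$ is at most $\ell-d(p,q)$. Its degree in $w$ is at most $B$, or $B-1$ if $h(p+1)=q$. Its degree in $u$ is at most $A$, or $A-1$ if $h(p)\ge q-1$, since in that case $F_{p-1}=F_p$. These are the only conditions imposed by \eqref{one}, and they define a space of dimension $e^0A'B'$. This space is zero if $\ell=2$. If $\ell\ge3$, each $\Lambda(k,k+1)$ lies in $\{u=z\}$ or in $\{w=z\}$, so \eqref{two} holds automatically. This proves the formula for $h^2_Z$.

\smallskip
{\bf The Euler characteristic.} We have $h^1_Z=h^2_Z+n-1-\chi(C_Z)$, and $\chi(C_p)=\chi(C_q)=n-1$. If $\ell=1$, then
\[
\chi(C_Z)=2(n-1)-p(n-p)+(p-1)(n-p-1)=n-1,
\]
so $h^1_Z=0$. If $\ell\ge2$, then $\chi(C_Z)=2(n-1)+\chi_1+\chi_2$, where
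\begin{align*}
\chi_1&=\sum_{i=p+1}^{q-2}\gamma(i,i)-\sum_{i=p}^{q-2}\gamma(i,i+1),\\
\chi_2&=\sum_{i=p-1}^{q-2}\gamma(i,h(i+1))-\sum_{i=p}^{q-2}\gamma(i,h(i)).
\end{align*}
By \eqref{gamma}, $\chi_1=-2(A+1)(B+1)$ for $\ell=2$, while for $\ell\ge3$
\[
\chi_1=n-1-(A+1)(\ell+B)-(B+1)(\ell+A).
\]
Since $n-1=\ell+A+B$, in both cases $\chi_1=-\ell(1+A+B)-2AB$. Therefore
\begin{equation}\label{euler}
h^1_Z=h^2_Z+(\ell-1)(A+B)+2AB-\chi_2 .
\end{equation}
If $r=0$, then $\chi_2=\gamma(p-1,q)=\ell AB$, and the formula follows.

Let $r\ge1$. After cancellation,
\[
\chi_2=\gamma(p-1,j_1)-\gamma(i_1,j_1)+\gamma(i_1,j_2)-\dots-\gamma(i_r,j_r)+\gamma(i_r,q).
\]
Every term has $N=\ell-1$, except that $\gamma(i_k,j_{k+1})$ has $N=\ell-2$ when the corners $k$ and $k+1$ are separated. The terms with $a\le p$ are the first one, or the first three if $i_1=p$. The terms with $b\ge q-1$ are the last one, or the last three if $j_r=q-1$. By \eqref{gamma}, $\chi_2$ is affine in each of $A$ and $B$, and we collect its four coefficients.

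For $A=B=0$ the two outer terms vanish and each other term equals its $N$. So the constant coefficient is $-(\ell-1)-\sigma=-m$.

For $B=0$ the last term vanishes. In any other term the coefficient of $A$ is $N$ if $a\le p$, and $1$ otherwise. The alternating sum is $\ell-2$ if $i_1>p$. It is $0$ if $i_1=p$ and $r=1$. It is $N-1$, with $N$ taken for $(p,j_2)$, if $i_1=p$ and $r\ge2$. In each case it equals $\ell-1-e^-$. Symmetrically, the coefficient of $B$ is $\ell-1-e^+$.

In a single term, the coefficient of $AB$ is $0$, $1$ or $N$, according as none, one or both of the conditions $a\le p$ and $b\ge q-1$ hold. The terms that satisfy a given one of these conditions have signs adding up to $1$. Terms that satisfy both exist exactly when $h(p+1)\ge q-1$. Their signs also add up to $1$, and they all have $N=\ell+1-d(p,q)$. So the coefficient of $AB$ is $2+e^0$.

Substituting these coefficients in \eqref{euler} completes the proof.
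\end{proof}

\begin{cor}
The only connected regular semisimple Hessenberg varieties of type $A$ with $H^1(X,T_X)=0$ are the flag manifolds and the permutohedral varieties, given by $h(i)=i+1$.
\end{cor}

\begin{proof}
Let $\ell\ge2$. We have $e^0\le\ell-2$. Moreover $B'\ne B$ only if $e^-=\ell-1$, and $A'\ne A$ only if $e^+=\ell-1$. Hence $h^1_Z\ge m+A+B$, which is positive unless $X$ is the flag manifold.
\end{proof}

For example, let $n=2k+1\ge5$, and let the graph be complete on $[1,k+1]$ and on $[k+1,n]$, with no other edges. Then $H^2(X,T_X)=0$, so the Kuranishi space is smooth, of dimension $2k(k-1)=(n-1)(n-3)/2$.

\subsection{A case study: a single dark zone}
Suppose that $\mathcal R$ contains all roots of height two, as is assumed in \cite{O}. In this case we can exhibit all the first order deformations. Codimension one, treated in \cite{B+}, is an instance with $r=1$.

\begin{cor}
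If there is only one zone, then the Kuranishi space of $X$ is smooth of dimension $n-2+\sigma$. The deformations obtained by moving $s$ span a subspace of dimension $n-2$ of $H^1(X,T_X)$. A complement has one basis vector for each separated pair of corners $k,k+1$, namely the cocycle with $\varphi=0$, $\psi_i=s^2$ for $i\le i_k$, and $\psi_i=0$ for $i>i_k$.
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{main} with $A=B=0$. Moving $s$ by conjugation is trivial. Moving it in the direction $D\in\tor$ gives, up to sign, the cocycle $\varphi=0$, $\psi_i=D$. The other cochains are cocycles because, for separated corners, $s^2V_{i_k}\subset V_{h(j_k)}=V_{j_{k+1}}$.

By Theorem~\ref{model} and \eqref{diag}, the invariant sections of $\E(i,i)$, and those of $\E(i,i+1)$ for $i\le n-2$, form the space $\tor_0$. So a coboundary with $\varphi=0$ comes from a single diagonal matrix, and it is zero. Finally, by \eqref{diag}, a diagonal matrix vanishes in a nonzero $\E(i,h(i))$ only if it lies in the span of $1$ and $s$. The remaining assertions follow.
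\end{proof}

\section{A counter-example to unobstructedness}\label{counter}

In codimension one the group $H^2(X,T_X)$ vanishes \cite{B+}, so deformations are unobstructed. Theorem~\ref{main} shows that this group can be nonzero. We now show that it can carry actual obstructions.

\begin{theorem}\label{obstructed}
Suppose that some zone has $\ell\ge4$, $A\ge2$, $B\ge2$, $h(p)=q-1$ and $h(p+1)=q$. Then the Kuranishi space of $X$ is not smooth.
\end{theorem}

For instance, $h=(2,3,6,7,7,7,8,9,9)$ satisfies the hypotheses. This variety has dimension $13$, with $\dim H^1(X,T_X)=12$ and $\dim H^2(X,T_X)=1$. The proof rests on the following lemma.

\begin{lemma}\label{jump}
Under the hypotheses of Theorem~\ref{obstructed}, there are arbitrarily small deformations $X'$ of $X$ with $\dim H^2(X',T_{X'})<\dim H^2(X,T_X)$.
\end{lemma}

\begin{proof}
Let $\hat X$ be the Hessenberg variety obtained by adding the edge $(p,q)$, and let $\hat\A^\bullet$ be the resolution of $T_{\hat X}$. On $\hat X$, the middle determinant for the pair $(p,q-1)$ is a section $g_0$ of $\mathcal N\otimes W_{\ell-1}$, where $\mathcal N=\Hom(\LL_p,\LL_q)$. Its coefficient of $z^{\ell-1}$ is $\pm y_{qp}$. For $\tau\in W_{\ell-1}^*$ put
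\[
X_\tau=\{\tau(g_0)=0\}\subset\hat X .
\]
If $\tau_0$ is the coefficient of $z^{\ell-1}$, then $X_{\tau_0}=X$. For $\tau$ near $\tau_0$ we obtain a smooth $T$-equivariant deformation of $X$.

On $X$ there is an exact sequence
\[
0\to\mathcal N\to\E(p,q-1)\to\E(p-1,q-1)\oplus\E(p,q)\to\E(p-1,q)\to0 .
\]
The dual of its complex of invariant sections is
\[
[W_{A-1}\to W_A]\otimes W_{\ell-2}\otimes[W_{B-1}\to W_B],
\]
which has homology only in degree $0$. In the weight of a root, the complex of sections is the exact sequence $\C\to\C^2\to\C$. So $\mathcal N$ has no higher cohomology on $X$, and by semicontinuity it has none on $X_\tau$. The normal bundle sequence then gives
\[
H^2(X_\tau,T_{X_\tau})=H^2(X_\tau,T_{\hat X}).
\]

All the pairs that occur in $\hat\A^\bullet$ are admissible for $X$. By semicontinuity, the corresponding bundles have no higher cohomology on $X_\tau$, and their spaces of sections have constant dimension in each weight. The arguments of Lemma~\ref{complex} and Theorem~\ref{reduction} show that the sections of $\hat\A^\bullet|_X$ form an exact complex in every nonzero weight, and that the complexes at the cuts have no $H^1$. These properties persist on $X_\tau$. So \eqref{glue} expresses $H^2(X_\tau,T_{\hat X})$ as a direct sum over the zones. The dimension of each summand is upper semicontinuous in $\tau$, so it suffices to show that it drops for our zone.

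Restrict the maps $g_{a,b}$ of $\hat X$ to $X_\tau$. For the pairs with $\Lambda(a,b)=\C^3$, the factor $W_{\ell-1}(z)$ of the target is replaced by $\ker\tau$. For the other pairs in $\hat\A^\bullet$, the target is the same for $\hat X$ and for $X$. The values span these targets at $\tau_0$, hence also nearby, and so the targets are dual to the spaces of invariant sections on $X_\tau$. Solving \eqref{one} and \eqref{two} as before, we find that our summand is dual to the kernel of the map
\begin{gather*}
W_{A-2}(u)\otimes W_{\ell-3}(z)\otimes W_{B-2}(w)\longrightarrow\C[u,w],\\
F\longmapsto\tau\bigl((u-z)(w-z)F\bigr),
\end{gather*}
where $\tau$ acts in the variable $z$.

For $\tau_0$ the image of this map is $I=W_{A-2}\otimes W_{B-2}\neq0$. If $\tau$ is the coefficient of $z^{\ell-2}$, the image contains both $I$ and $(u+w)I$, because $\ell\ge4$. So the rank for generic $\tau$ is larger than the rank for $\tau_0$, and the kernel is smaller.
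\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstructed}]
Suppose that the base of the Kuranishi family $\{X_t\}$ is smooth. By Grauert's theorem \cite[Ch.~III]{BS}, near $t=0$ the direct images of the relative tangent bundle and the groups $H^k(X_t,T_{X_t})$ are computed by a finite complex $E^\bullet$ of free modules. We may choose it so that its differentials vanish at $t=0$. Then $E^k$ has rank $\dim H^k(X,T_X)$, and in particular $E^3=0$.

The Kodaira--Spencer classes of the coordinate vector fields on the base are represented by cocycles in $E^1$. Their values at $t=0$ form a basis of $H^1(X,T_X)$, so they generate $E^1$ by Nakayama's lemma. Hence $E^1\to E^2$ is zero, and $\dim H^2(X_t,T_{X_t})$ is constant. Since the Kuranishi family contains every small deformation of $X$ \cite{Ku}, this contradicts Lemma~\ref{jump}.
\end{proof}

\end{document}
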